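\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Einstein metrics on $S^{10}$ and Legendre's equation]{Einstein metrics on the ten-sphere\\ via Legendre's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nienhaus and Wink that $S^{10}$ carries three pairwise non-isometric, non-round Einstein metrics of positive scalar curvature. The only quantitative input is that the Legendre polynomial of degree four has two roots in $(-1,0)$.
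\end{abstract}

\maketitle

\section*{Introduction}

The Einstein condition $\Ric(g)=\lambda g$, $\lambda\in\R$, holds for the round metric on every sphere, and it is a classical problem to decide which spheres carry further solutions.

Homogeneous examples were found by Jensen \cite{Jen} and Bourguignon-Karcher \cite{BK}. By Ziller's classification \cite{Zil}, they occur only in odd dimensions, as do the many Sasaki-Einstein examples that began with Boyer-Galicki-Koll\'ar \cite{BGK}.

Even dimensions were first reached by B\"ohm \cite{Boh98}, whose infinite sequences of metrics live on $S^5,\ldots,S^9$. Foscolo-Haskins \cite{FH} added a metric on $S^6$ and Chi \cite{Chi} one on $S^8$. Nienhaus-Wink \cite{NW} then settled the case of $S^{10}$. Since then, Buttsworth-Hodgkinson \cite{BH} and Wang \cite{Wan} have found metrics on $S^{12}$ with computer assistance, and Li-Sun \cite{LS} have announced examples on $S^4$.

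The purpose of this paper is to give a simpler proof of the result in dimension ten:

\begin{maintheorem}[Nienhaus-Wink]
\label{Main}
For each $(p,q)\in\{(2,7),(3,6),(4,5)\}$ there is a non-round metric $g$ on $S^{10}$ with $\Ric(g)=9g$ that is invariant under the standard action of $SO(p+1)\times SO(q+1)$. No two of these three metrics are isometric, even after scaling.
\end{maintheorem}

We know of two earlier proofs. The one in \cite{NW} compactifies the phase space of the Einstein ODE, studies its fixed points and their invariant manifolds, and finds the direction in which a Ricci flat trajectory approaches the cone solution, i.e., the sine cone over $S^p\times S^q$. This direction is propagated along the cone solution by piecewise comparison estimates with numerical constants. A helicoidal barrier transfers the estimates to the nonlinear equation, and a rotation index converts them into solutions. The same estimates underlie Huang's metric on $S^3\times S^7$ \cite{Hua}. The second proof, due to Wang \cite{Wan}, combines the phase space analysis of \cite{NW} with interval arithmetic.

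We keep the geometric plan of \cite{Boh98,NW}: shoot from both singular orbits to the orbit of maximal volume, and use rotation around the cone solution to make the two halves match. However, none of the machinery above is needed to carry it out.

\vspace{2mm}

Here is an outline. Let $u$ be the logarithm of the ratio of the radii of $S^p$ and $S^q$, normalized to vanish on the cone solution. Recording $u$ and its derivative at the orbit of maximal volume gives two plane curves, one for each singular orbit. Both tend to the origin as that singular orbit shrinks, and their intersections yield Einstein metrics on $S^{10}$. We make three observations.

First, in dimension ten the linearized equation for $u$ is Legendre's equation of degree four. It has a polynomial solution, so nothing has to be estimated.

Second, this polynomial forces \emph{every} nontrivial solution of the linearized equation to change sign twice before the orbit of maximal volume. It is therefore irrelevant from which direction the cone solution is approached, and the nonlinear statement follows by compactness of the circle of directions.

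Third, the two curves already meet at the round metric. Joined there, they form one path which turns by more than $2\pi$ around the origin and so has to cross itself. Thus we never consider large singular orbits, nor any boundary of the phase space.

\vspace{2mm}

Several ingredients have precedents. The splitting of the metric into scale and shape is customary in cosmology, cf.\ Misner \cite{Mis}. The monotone energy and Proposition \ref{Convergence} are due to B\"ohm \cite{Boh98,Boh99}, and our proof of the latter follows \cite[Section 2]{NW}. The polynomial solution makes explicit an observation of Kr\"oncke \cite[Corollary 1.12]{Kro}, that the sine cone over a nine-dimensional Einstein product has an infinitesimal Einstein deformation in $L^2$. Lemma \ref{Chord} is a standard fact in the spirit of Hopf's work on chords of plane curves \cite{Hop}. We prove everything that we use, apart from textbook facts.

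\vspace{2mm}

\textit{Structure.} Section \ref{SecPrelim} contains the Einstein equations and their local solution at a singular orbit. In section \ref{SecCoord} we rewrite them as a damped oscillator and introduce the two curves. Section \ref{SecChord} supplies the topological lemma and section \ref{SecLegendre} the count of zeros. Theorem \ref{Main} is proved in section \ref{SecProof}, which ends with a remark on other dimensions.

\section{Preliminaries}
\label{SecPrelim}

\subsection{The Einstein equations}

Throughout, $p,q\ge2$ and $p+q=9$. For a metric
\begin{equation*}
g=dt^2+f_1(t)^2g_{S^p}+f_2(t)^2g_{S^q}
\end{equation*}
set $L_i=\dot f_i/f_i$, $r_1=(p-1)/f_1^2$ and $r_2=(q-1)/f_2^2$. By the curvature formulas for warped products, $\Ric(g)=9\mu g$ is equivalent to
\begin{align}
\label{Tangential}
\dot L_i+(pL_1+qL_2)L_i&=r_i-9\mu,\qquad i=1,2,\\
\label{Normal}
p(\dot L_1+L_1^2)+q(\dot L_2+L_2^2)&=-9\mu .
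\end{align}

\subsection{Solutions near a singular orbit}

We fix the radius of the singular orbit and use the Einstein constant as the shooting parameter. The following local result is well known, see \cite{Boh98,EW}. We include the standard argument, in variables close to those of \cite{BH}, because we need the dependence on $\mu$ up to $\mu=0$.

\begin{proposition}
\label{Local}
There are $t_0>0$ and functions $f_1,f_2$, analytic in $(t,\mu)\in[0,t_0]\times[0,1]$, with $(f_1,\dot f_1,f_2,\dot f_2)=(0,1,1,0)$ at $t=0$, which define smooth metrics $g_\mu$ on $D^{p+1}\times S^q$ with $\Ric(g_\mu)=9\mu g_\mu$. For $\mu=1$ they are $f_1=\sin t$ and $f_2=\cos t$.
\end{proposition}

\begin{proof}
Put $f_1=te^{\xi}$ and $f_2=e^{\eta}$, with $\xi(0)=0$. Equation \eqref{Tangential} for $i=2$ and equation \eqref{Normal} become
\begin{align*}
\ddot\eta+\tfrac pt\dot\eta&=(q-1)e^{-2\eta}-9\mu-(p\dot\xi+q\dot\eta)\dot\eta,\\
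p\ddot\xi+q\ddot\eta+\tfrac{2p}t\dot\xi&=-9\mu-p\dot\xi^2-q\dot\eta^2 .
\end{align*}
For $Y=(\eta,\dot\eta,p\dot\xi+q\dot\eta)$ this reads $\dot Y+AY/t=\Phi(Y,\mu)$, $Y(0)=0$, where $\Phi$ is entire and $A$ is a constant triangular matrix with diagonal $(0,p,2)$. Equivalently,
\begin{equation*}
Y(t)=t\int_0^1\sigma^A\,\Phi(Y(\sigma t),\mu)\,d\sigma .
\end{equation*}
The matrices $\sigma^A$, $0<\sigma\le1$, are bounded. So for small $t_0$ the right hand side is a contraction of the closed unit ball of bounded holomorphic maps on $\{|t|<2t_0,\ |\mu|<2\}$. By uniqueness of the fixed point, $\xi$ and $\eta$ are real for real arguments and even in $t$, and $\mu=1$ gives the round metric. Evenness implies that $g_\mu$ is smooth at $t=0$.

By construction, $\Ric(g_\mu)-9\mu g_\mu=\psi f_1^2g_{S^p}$ for a bounded function $\psi(t)$. The contracted Bianchi identity gives $\dot\psi=-2L_1\psi$. Hence $\psi f_1^2$ is constant, and letting $t\to0$ shows that $\psi=0$.
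\end{proof}

\section{A coordinate change}
\label{SecCoord}

\subsection{$(a,u)$-coordinates}

Define $a>0$, $u$ and $v$ by
\begin{equation*}
f_1=\sqrt{\tfrac{p-1}8}\,ae^{qu},\qquad f_2=\sqrt{\tfrac{q-1}8}\,ae^{-pu},\qquad v=a\dot u .
\end{equation*}
The volume of the principal orbit is proportional to $a^9$. Set
\begin{equation*}
F(u)=\tfrac89\left(e^{2pu}-e^{-2qu}\right),\qquad
E(u,v)=\tfrac19\left(qe^{2pu}+pe^{-2qu}\right)+\tfrac{pq}8v^2 .
\end{equation*}
The function $F$ vanishes only at $0$, with $F'(0)=16$, and $\partial_uE=\frac{pq}4F$. The energy $E$ is proper, and $E\ge1$ with equality only at the origin.

We have $L_1=\dot a/a+q\dot u$, $L_2=\dot a/a-p\dot u$, $r_1=8e^{-2qu}/a^2$ and $r_2=8e^{2pu}/a^2$. Therefore the Einstein equations are equivalent to
\begin{align}
\label{EqU}
a^2\ddot u+9a\dot a\dot u+F(u)&=0,\\
\label{EqA}
\ddot a+(\mu+pq\,\dot u^2)a&=0,\\
\label{Constraint}
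\dot a^2+\mu a^2&=E(u,v).
\end{align}
Indeed, up to positive factors, \eqref{EqU} is the difference of the two equations \eqref{Tangential}, \eqref{EqA} is \eqref{Normal}, and \eqref{Constraint} is the sum of the equations \eqref{Tangential} with weights $p,q$ minus \eqref{Normal}. Equation \eqref{EqU} describes an oscillator with friction $8\dot a$:
\begin{equation}
\label{Oscillator}
a\dot u=v,\qquad a\dot v=-8\dot av-F(u),\qquad\text{and hence}\qquad a\dot E=-2pq\,\dot av^2 .
\end{equation}
In particular, \eqref{Constraint} is preserved by the system \eqref{EqU}, \eqref{EqA}, which is regular on $\{a>0\}$. We use this system to continue the metrics $g_\mu$ beyond $t_0$.

\subsection{The orbit of maximal volume}

Along $g_\mu$ we have $u\to-\infty$ and $\dot a/a\to+\infty$ as $t\to0$, uniformly in $\mu$. After shrinking $t_0$ we may thus assume that $u<0$ and $\dot a>0$ on $(0,t_0]$ for all $\mu\in[0,1]$.

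\begin{proposition}
\label{MaxOrbit}
The solution $g_0$ exists for all $t>0$ and has $\dot a=\sqrt E$. For $\mu\in(0,1]$, the solution $g_\mu$ reaches a unique time $T(\mu)$ with $\dot a=0$, and $T$ is continuous.
\end{proposition}

\begin{proof}
Let $t\ge t_0$. As long as $\dot a\ge0$, we have $a\ge a(t_0)$ and $\dot a^2\le E\le E(t_0)$ by \eqref{Constraint} and \eqref{Oscillator}. So $u,v,\dot a$ are bounded and the solution continues. If $\mu=0$, then $\dot a^2=E\ge1$ and $\dot a$ never vanishes. If $\mu>0$, then $\ddot a\le-\mu a(t_0)$ as long as $\dot a\ge0$, so $\dot a$ reaches zero. Since $\ddot a<0$, this zero is unique and depends continuously on $\mu$.
\end{proof}

\begin{definition}
For $\mu\in(0,1]$, let $\gamma(\mu)\in\R^2$ be the value of $(u,v)$ along $g_\mu$ at time $T(\mu)$. For $z\in\R^2$, let $(a_z,u_z)$ be the maximal solution of \eqref{EqU}--\eqref{Constraint} with $\mu=1$ and
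\begin{equation*}
(u,v)(0)=z,\qquad a(0)=\sqrt{E(z)},\qquad\dot a(0)=0 .
\end{equation*}
For $z=0$ this is the \emph{cone solution} $a=\cos t$, $u=0$, where $|t|<\frac\pi2$.
\end{definition}

Scaling a metric multiplies $t$ and $a$ by the same constant and leaves $u$, $v$ and $\dot a$ unchanged. Consequently, after a translation in $t$,
\begin{equation}
\label{Scaling}
\text{$\mu g_\mu|_{(0,T(\mu)]}$ is the whole part $t\le0$ of $(a_z,u_z)$, where $z=\gamma(\mu)$.}
\end{equation}

\begin{proposition}
\label{Convergence}
The curve $\gamma$ is continuous and injective, and $\gamma(\mu)\to0$ as $\mu\to0$.
\end{proposition}

\begin{proof}
Continuity follows from Propositions \ref{Local} and \ref{MaxOrbit}. By \eqref{Scaling}, the point $\gamma(\mu)$ determines $\mu g_\mu$ and hence the radius $\sqrt\mu$ of its singular orbit. So $\gamma$ is injective.

Along $g_0$ the function $a$ grows at most linearly, so $s=\int_{t_0}^t dt/a$ tends to infinity. With respect to $s$, \eqref{Oscillator} is the autonomous system $u'=v$, $v'=-8\sqrt E\,v-F(u)$, and $E'=-2pq\sqrt E\,v^2$. The trajectory is bounded for $s\ge0$, and $E$ is constant on its $\omega$-limit set. As this set is invariant, on it $v=0$ and then $F(u)=0$. Hence $E\to1$ along $g_0$.

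Given $\delta>0$, fix $t_1>t_0$ with $E(t_1)<1+\delta$ along $g_0$. For small $\mu$, the solution $g_\mu$ also satisfies $\dot a>0$ on $[t_0,t_1]$ and $E(t_1)<1+\delta$. Since $E$ is non-increasing up to time $T(\mu)$, we get $E(\gamma(\mu))<1+\delta$. Thus $\gamma(\mu)\to0$.
\end{proof}

We mark with a tilde the objects obtained by interchanging $p$ and $q$.

\begin{lemma}
\label{Gluing}
Suppose that $\gamma(\mu)=(z_1,z_2)$ and $\tilde\gamma(\tilde\mu)=(-z_1,z_2)$. Then $S^{10}$ has an $SO(p+1)\times SO(q+1)$-invariant metric with $\Ric(g)=9g$, which is non-round unless $\mu=\tilde\mu=1$. The hypothesis holds for $\mu=\tilde\mu=1$.
\end{lemma}

\begin{proof}
Interchanging the two spheres and reversing $t$ maps $(a,\dot a,u,v)$ to $(a,-\dot a,-u,v)$. By \eqref{Scaling}, the solution $(a_z,u_z)$ with $z=(z_1,z_2)$ therefore equals $\mu g_\mu$ for $t\le0$ and the reverse of $\tilde\mu\tilde g_{\tilde\mu}$ for $t\ge0$. It defines a smooth Einstein metric on
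\begin{equation*}
(D^{p+1}\times S^q)\cup_{\operatorname{id}}(S^p\times D^{q+1})=S^{10}.
\end{equation*}
The singular orbits are totally geodesic spheres of curvature $1/\mu$ and $1/\tilde\mu$, whereas a round metric with $\Ric(g)=9g$ has curvature $1$. For the last claim, cut the unit sphere along its orbit of maximal volume. The two pieces are $g_1$ and $\tilde g_1$.
\end{proof}

\section{A lemma on horizontal chords}
\label{SecChord}

The next lemma is all the topology we need. It will be applied in polar coordinates, with $\ell=2\pi$.

\begin{lemma}
\label{Chord}
Let $c\colon[0,1]\to\R\times[\varepsilon,\infty)$ be a continuous path from $(\alpha,\varepsilon)$ to $(\beta,\varepsilon)$, and let $0<\ell<\beta-\alpha$. Then two points of $c$ differ by $(\ell,0)$.
\end{lemma}

\begin{proof}
Otherwise $D(s,t)=c(s)-c(t)+(\ell,0)$ maps the unit square to $\R^2\setminus\{0\}$. At the corners $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ it lies on the horizontal axis, with signs $+,+,+,-$. Along the four sides, taken in this order, it lies in the closed upper, lower, upper and lower half-plane. Its argument thus changes by $0,0,\pi,\pi$. But the total change must vanish, as the square is contractible.
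\end{proof}

\section{Solution of the linearized ODE}
\label{SecLegendre}

The linearization of \eqref{EqU} along the cone solution is
\begin{equation}
\label{Linear}
\ddot U-9\tan(t)\,\dot U+\frac{16}{\cos^2t}\,U=0 .
\end{equation}
The variation of $a$ does not appear, because $u=0$ on the cone solution.

\begin{proposition}
\label{Legendre}
Every nontrivial solution of \eqref{Linear} changes sign at least twice in $(-\frac\pi2,0)$.
\end{proposition}

\begin{proof}
The substitution $U=w/\cos^4t$ turns \eqref{Linear} into $\ddot w-\tan(t)\,\dot w+20w=0$. In the variable $x=\sin t$ this is Legendre's equation
\begin{equation*}
\big((1-x^2)w_x\big)_x+20w=0,
\end{equation*}
which is solved by $P(x)=35x^4-30x^2+3$. Since $P$ is positive at $x=-1$ and $x=0$ and negative at $x^2=\frac12$, its negative roots are simple and satisfy $-1<x_1<x_2<0$. This proves the claim if $w$ is a multiple of $P$. Otherwise, the Wronskian $(1-x^2)(Pw_x-P_xw)$ is a constant $C\ne0$, and
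\begin{equation*}
\left(\frac wP\right)_x=\frac{C}{(1-x^2)P^2}.
\end{equation*}
The right hand side has a fixed sign and has poles at $-1$, $x_1$ and $x_2$. So $w/P$ maps each of $(-1,x_1)$ and $(x_1,x_2)$ onto $\R$, and $w$ changes sign in both intervals.
\end{proof}

\begin{corollary}
\label{TwoZeros}
There is $\varepsilon>0$ such that $u_z$ has at least two zeros in $\{t<0\}$ whenever $0<|z|\le\varepsilon$.
\end{corollary}

\begin{proof}
If not, there are counterexamples $z_j\to0$ such that $z_j/|z_j|$ converges to a unit vector $e$. By smooth dependence on initial data, on each compact subinterval of $(-\frac\pi2,0]$ the functions $u_{z_j}/|z_j|$ are eventually defined and converge to the solution of \eqref{Linear} with $(U,\dot U)(0)=e$. This solution changes sign twice, and hence so does $u_{z_j}$ for large $j$, a contradiction.
\end{proof}

\section{Proof of the main theorem}
\label{SecProof}

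\begin{proof}[Proof of Theorem \ref{Main}]
Fix one of the three pairs $(p,q)$.

\vspace{2mm}
\textit{Step 1. Polar coordinates.} Along $g_\mu$ the vector $(u,v)$ never vanishes, since otherwise $u\equiv0$ by uniqueness for \eqref{EqU}. We may therefore introduce the Pr\"ufer angle $\theta$, continuous in $(t,\mu)$, by
\begin{equation*}
(u,v)=\rho\,(\sin\theta,\cos\theta),\qquad\rho>0,\qquad\theta\in(-\pi,0)\ \text{ for }0<t\le t_0 .
\end{equation*}
At a zero of $u$ we have $v/a=\dot u=v\dot\theta$, so $\dot\theta>0$. Hence $\theta$ crosses multiples of $\pi$ only upwards, and the successive zeros of $u$ occur at $\theta=0,\pi,2\pi,\ldots$

From now on, $\theta(\mu)$ and $\rho(\mu)=|\gamma(\mu)|$ denote the values at time $T(\mu)$. By \eqref{Scaling} and Corollary \ref{TwoZeros}, applied to $(p,q)$ and to $(q,p)$, there is $\varepsilon\in(0,\rho(1))$ such that
\begin{equation}
\label{BigAngle}
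\rho(\mu)\le\varepsilon\ \Longrightarrow\ \theta(\mu)>\pi,
\qquad
\tilde\rho(\tilde\mu)\le\varepsilon\ \Longrightarrow\ \tilde\theta(\tilde\mu)>\pi .
\end{equation}
The hypothesis of Lemma \ref{Gluing} reads
\begin{equation}
\label{Match}
\rho(\mu)=\tilde\rho(\tilde\mu),\qquad\theta(\mu)+\tilde\theta(\tilde\mu)\in2\pi\mathbb Z,
\end{equation}
and it holds for $\mu=\tilde\mu=1$. Along the round metric $f_1/f_2=\tan t$, so $v>0$. Thus $\theta(1)$ and $\tilde\theta(1)$ lie in $(-\frac\pi2,\frac\pi2)$, and $\theta(1)=-\tilde\theta(1)$.

\vspace{2mm}
\textit{Step 2. Existence.} By Proposition \ref{Convergence}, there are largest parameters $\mu_0,\tilde\mu_0\in(0,1)$ with $\rho(\mu_0)=\tilde\rho(\tilde\mu_0)=\varepsilon$. The arcs
\begin{equation*}
\Gamma=\{(\theta(\mu),\rho(\mu)):\mu_0\le\mu\le1\},\qquad
\tilde\Gamma=\{(-\tilde\theta(\tilde\mu),\tilde\rho(\tilde\mu)):\tilde\mu_0\le\tilde\mu\le1\}
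\end{equation*}
share the endpoint with parameter $1$. Together they form a path in $\R\times[\varepsilon,\infty)$ from $(\alpha,\varepsilon)$ to $(\beta,\varepsilon)$, where $\alpha<-\pi$ and $\beta>\pi$ by \eqref{BigAngle}. By Lemma \ref{Chord}, two points of this path differ by $(2\pi,0)$. They do not lie on the same arc, because $\gamma$ and $\tilde\gamma$ are injective. Their parameters $\mu,\tilde\mu$ therefore satisfy \eqref{Match} with $\theta(\mu)+\tilde\theta(\tilde\mu)=\pm2\pi$. In particular $(\mu,\tilde\mu)\ne(1,1)$, and Lemma \ref{Gluing} gives a non-round metric $g$ on $S^{10}$ with $\Ric(g)=9g$, invariant under $G=SO(p+1)\times SO(q+1)$.

\vspace{2mm}
\textit{Step 3. Distinctness.} Let $I\supset G$ be the identity component of the isometry group of $g$. Suppose that $I$ is transitive. Then all its isotropy algebras have the same dimension. This dimension is at least $\dim G-p$, as one sees at the singular orbit $S^p$. At a point of the singular orbit $S^q$, the isotropy algebra of $G$ is the block subalgebra $\so(p+1)\oplus\so(q)\subset\so(10)$, of dimension $\dim G-q<\dim G-p$. This subalgebra is maximal, since its complement $\R^{p+1}\otimes\R^q$ is irreducible. So the isotropy algebra of $I$ is $\so(10)$ and $g$ has constant curvature, a contradiction.

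Hence every $I$-orbit has empty interior. Being connected and $G$-invariant, it projects to a single point of the interval $S^{10}/G$, i.e., it is a $G$-orbit. It follows that $p$ is the smallest dimension of an $I$-orbit. This number is unchanged by isometries and scaling, so it distinguishes the three metrics.
\end{proof}

\begin{remark}[On other dimensions]
For general $n=p+q$, the coefficients $9$ and $16$ in \eqref{Linear} become $n$ and $2(n-1)$. If $4\le n\le8$, the indicial roots at $t=-\frac\pi2$ are not real and every solution has infinitely many zeros. Lemma \ref{Chord} can then be used with $\ell=2\pi k$ for every $k\ge1$, which accounts for B\"ohm's infinite sequences, cf.\ \cite[Remark 5.3]{NW}. If $n=10$, the solution $\sin t\,(8\sin^2t-3)/\cos^3t$ has only one zero in $(-\frac\pi2,0)$. So Proposition \ref{Legendre} fails for $S^{11}$, in agreement with the numerical findings in \cite[Remark 5.5]{NW}.
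\end{remark}

\end{document}
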